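\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{leftmargin=*,label=(\roman*)}

\newcommand{\veps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ud}{\overline{d}}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{qn}[defn]{Question}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Full flexibility of sequence entropy]{Full Flexibility of Sequence Entropy for Mixing Rank One Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

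\begin{abstract}
We prove that if the gaps of a sequence tend to infinity, even just on a subsequence of positive upper density, then every number in $[0,+\infty]$ is the sequence entropy of a mixing rank one system along it. The value zero is attained along every sequence. For an arbitrary sequence, we determine how large the sequence entropy of a rank one system can be, and decide whether that of a zero entropy system can be positive. We also exhibit a sequence along which the only values are $0$ and $+\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov--Sinai entropy cannot tell two deterministic systems apart. Kushnirenko \cite{Kus} obtained finer invariants by observing a system $T$ only at the times of a strictly increasing sequence $A=\{t_n\}$ of non-negative integers; see \cite{KKW} for a survey. The resulting sequence entropy satisfies the formula $h^A(T)=K(A)h(T)$ of Krug and Newton \cite{KN}, where
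\[K(A)=\lim_{r\to\infty}\varlimsup_{n\to\infty}\frac1n\bigl|\{t_1,\dots,t_n\}+\{-r,\dots,r\}\bigr|.\]
Neither this formula nor its recent extension to amenable groups \cite{CV} covers the case $K(A)=+\infty$, $h(T)=0$. In the spirit of Katok's flexibility program \cite{BKR}, Takeda posed the following problem.

\begin{qn}[{\cite[Question 1.1]{Tak}}]\label{qn:flex}
Along which sequences $A$ is every $c\in[0,+\infty]$ the sequence entropy of a zero entropy system?
\end{qn}

Earlier work concerns sequences that \emph{dilate to infinity}, meaning that $t_{n+1}-t_n\to\infty$. Along any such sequence, Veprev \cite[Theorem 5]{Vep} found a zero entropy system with positive sequence entropy. Ryzhikov \cite{Ryz} showed that infinite entropy along sets with growing gaps is generic, also among mixing transformations, where rank one is generic by \cite{Bas}. Takeda \cite[Theorem 1.2 and Corollary 1.5]{Tak} constructed a rank one system with $h^A(T)=+\infty$ whenever $A_J=\{t_n:n\in J\}$ dilates to infinity for some $J\subseteq\NN$ of positive lower density. For $t_n=\lfloor n^\alpha\rfloor$ with $\alpha>1$, the same paper obtains arbitrarily small positive values, and large finite values prescribed up to a bounded factor \cite[Theorem 1.9]{Tak}.

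Our main result prescribes the value exactly. It needs only positive upper density $\ud(J)$, and no assumption on the growth or regularity of $A$.

\begin{thm}\label{thm:flex}
Suppose that $A_J$ dilates to infinity for some $J\subseteq\NN$ with $\ud(J)>0$. Then for every $c\in[0,+\infty]$ there is a mixing rank one system with $h^A(T)=c$.
\end{thm}

The hardest value is $c=0$, and the others are reached from it by perturbation. For subexponential $A$ one could use towers of slowly growing height \cite[Theorem 1.7]{Tak}. In general we adapt the spacers to the additive structure of $A$.

\begin{thm}\label{thm:zero}
For every sequence $A$ there is a mixing rank one system with $h^A(T)=0$.
\end{thm}

We next find the exact hypothesis for Takeda's blow-up theorem. For $J\subseteq\NN$ and a sequence $\br=\{r_n\}$ of positive integers tending to infinity, put
\[b_J(r)=\max_{x\in\ZZ}|A_J\cap[x,x+r)|,\qquad
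\Lambda(A,\br)=\sup_{\ud(J)>0}\ \ud(J)\varliminf_{n\to\infty}\frac{\log r_n}{b_J(r_n)}.\]

\begin{thm}\label{thm:rank}
Let $A$ be any sequence.
\begin{enumerate}
\item Every rank one system satisfies $h^A(T)\le\Lambda(A,\br)$ for some $\br$.
\item For every $\br$, some mixing rank one system satisfies $h^A(T)\ge\Lambda(A,\br)$.
\end{enumerate}
In particular, a rank one system with $h^A(T)=+\infty$ exists if and only if $\Lambda(A,\br)=+\infty$ for some $\br$.
\end{thm}

For general zero entropy systems, the critical size of $b_J(r)$ is linear rather than logarithmic.

\begin{thm}\label{thm:det}
For any sequence $A$, the following are equivalent:
\begin{enumerate}
\item some zero entropy system has $h^A(T)>0$;
\item some ergodic zero entropy system has $h^A(T)=+\infty$;
\item for some $J$ with $\ud(J)>0$, the set $A_J$ has zero Banach density, that is, $b_J(r)=o(r)$.
\end{enumerate}
\end{thm}

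\begin{rem}
Zero Banach density has a similar role in topological interpolation by zero entropy systems \cite{Pav,KLMPR}. There it is enough for patterns to occur, whereas we must control their probabilities.
\end{rem}

It is asked in \cite[Question 1.6]{Tak} whether $K(A)=+\infty$ forces dilation on a set of positive lower density, and whether positive sequence entropy can occur without such dilation. Parts (i) and (ii) below show that the first answer is no, and that for zero entropy systems the second depends on $A$, as decided by Theorem~\ref{thm:det}. Part (iii) shows that blow-up does not imply flexibility, so the hypothesis of Theorem~\ref{thm:flex} cannot be replaced by either of the two criteria above.

\begin{thm}\label{thm:ex}\leavevmode
\begin{enumerate}
\item There is a sequence with $K(A)=+\infty$ such that $h^A(T)=0$ whenever $h(T)=0$.
\item For each $\lambda\in[0,+\infty]$ there is a sequence of zero Banach density with $K(A)=+\infty$, dilating on no set of positive upper density, for which the maximum of $h^A$ over rank one systems is $\lambda$.
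\item There is a sequence such that $h^A(T)\in\{0,+\infty\}$ for every system, both values being attained by mixing rank one systems.
\end{enumerate}
\end{thm}

\subsection*{Structure of the paper:} Section~\ref{sec:prelim} sets up the stacking construction and a criterion for mixing. Section~\ref{sec:words} produces the spacers with which Theorem~\ref{thm:zero} is proved in Section~\ref{sec:zero}. Theorem~\ref{thm:flex} follows in Section~\ref{sec:flex}, Theorems~\ref{thm:rank} and~\ref{thm:det} in Section~\ref{sec:blow}, and Theorem~\ref{thm:ex} in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sequence entropy and standard tools}

Systems are invertible and act on a non-atomic standard probability space $(X,\mu)$. Intervals of indices consist of integers, and $\ZZ_q=\ZZ/q\ZZ$ is identified with $[0,q)$. We regard a finite partition as a function $\xi$ with finitely many values, and write $\xi^P=(\xi\circ T^t)_{t\in P}$ for finite $P\subseteq\ZZ$. Set
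\[H_N(T,\xi)=H\bigl(\xi^{\{t_1,\dots,t_N\}}\bigr),\qquad h^A(T,\xi)=\varlimsup_{N\to\infty}\frac{H_N(T,\xi)}N,\]
and $h^A(T)=\sup_\xi h^A(T,\xi)$. Let $\omega_a(\veps)=2\sqrt\veps+\veps\log a$. Fano's inequality and subadditivity give the following.

\begin{prop}\label{fano}
Suppose that each of the random variables $U_1,\dots,U_N$ takes at most $a$ values, and agrees with a function of $V$ outside a set of probability at most $\veps$. Then
\[H(U_1,\dots,U_N)\le H(V)+N\omega_a(\veps).\]
\end{prop}

In particular, $h^A(T)=\lim_r h^A(T,\xi_r)$ whenever $\xi_r$ increases to the point partition. The uniform metric $d(S,T)=\mu\{S\ne T\}$ is complete and satisfies $d(S^t,T^t)\le t\,d(S,T)$ for $t\ge0$. Hence, if $\xi$ has at most $a$ values,
\begin{equation}\label{eq:cont}
|H_N(S,\xi)-H_N(T,\xi)|\le N\omega_a\bigl(t_N\,d(S,T)\bigr).
\end{equation}

We use two more classical facts. By R\'enyi's criterion \cite{Ren}, $T$ is mixing if $\mu(E\cap T^{-t}E)\to\mu(E)^2$ for all $E$, and it suffices to check a dense family of sets. McDiarmid's inequality \cite{McD} states that if $Y$ is a function of independent variables, and altering the $i$-th variable changes $Y$ by at most $c_i$, then
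\begin{equation}\label{eq:mcd}
\PP(|Y-\EE Y|\ge s)\le2\exp\Bigl(-2s^2\Big/\sum_i c_i^2\Bigr).
\end{equation}

\subsection{Rank one systems from stacking data}\label{ssec:model}

A tower $F,TF,\dots,T^{h-1}F$ \emph{$\veps$-approximates} $\xi$ if it has measure greater than $1-\veps$, and $\xi$ agrees outside a set of measure less than $\veps$ with a function of the partition into the levels and the complement of the tower. A system has \emph{rank one} if such a tower exists for all $\xi$ and $\veps$. This is equivalent to the cut-and-stack definition, and implies ergodicity and zero entropy \cite{Fer}.

We use Ornstein's construction \cite{Orn} in cyclic coordinates. The \emph{stacking data} are integers $p_1,q_n\ge2$, $p_{n+1}=q_np_n$ and $1\le M_n\le p_n$, together with words $D_n:\ZZ_{q_n}\to[0,M_n)$, where
\[q_n\to\infty,\qquad M_n\to\infty,\qquad M_n/p_n\to0.\]
Define the $q_n$-to-one map $\pi_n:\ZZ_{p_{n+1}}\to\ZZ_{p_n}$ by
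\[\pi_n(y+p_nx)=y+D_n(x)\qquad(0\le y<p_n,\ 0\le x<q_n).\]
Let $X=\{(z_n):\pi_n(z_{n+1})=z_n\text{ for all }n\}$, with the measure $\mu$ under which every $z_n$ is uniform. The set
\[X_n=\{z:z_{k+1}\not\equiv-1\bmod p_k\text{ for all }k\ge n\}\]
has measure at least $1-2/p_n$. For $z\in X_n$ there is a unique point $Tz\in X$ with coordinates $z_k+1$ for all $k\ge n$. This defines an injective map almost everywhere. It changes the measure of any cylinder by at most $2/p_n$ for every large $n$, so it is an automorphism. For $t\ge0$ we have
\begin{equation}\label{eq:shift}
\mu\{z_n\circ T^t\ne z_n+t\}\le2t/p_n.
\end{equation}

\begin{defn}
A word $D:\ZZ_q\to[0,M)$ is \emph{balanced} if, for all $1\le u<q$ and $a,a'\in[0,M)$,
\[\Bigl|\#\{0\le x<q-u:D(x)=a,\ D(x+u)=a'\}-\frac{q-u}{M^2}\Bigr|\le\frac q{M^3}.\]
\end{defn}

The following is a version of Ornstein's mixing argument.

\begin{prop}\label{mixing}
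The system $T$ has rank one. It is mixing if every $D_n$ is balanced.
\end{prop}

\begin{proof}
If $M_n\le z_n\le p_n-2$, then $z_{n+1}\not\equiv-1\bmod p_n$. Thus the points in this range at which $z_n\circ T\ne z_n+1$ lie outside $X_{n+1}$, and have measure at most $2/p_{n+1}$. Sorting orbits by their first failure, we see that
\[F=\{z:z_n(T^jz)=M_n+j\text{ for }0\le j<p_n-M_n\}\]
has measure at least $(1-2/q_n)/p_n$. It is the base of a tower of measure $1-o(1)$ whose levels lie in distinct atoms of $z_n$. Hence $T$ has rank one.

Let $f=1_E-\mu(E)$, where $E$ depends on finitely many coordinates. For large $n$ write $f=f_n(z_n)$, so that $f_{n+1}=f_n\circ\pi_n$, and put
\[\bar f_n(y)=\frac1{M_n}\sum_{0\le a<M_n}f_n(y+a),\qquad
C_n(t)=\frac1{p_n}\sum_{0\le v<p_n-t}f_n(v)f_n(v+t).\]
The ergodic theorem and \eqref{eq:shift} give $\EE_y|\bar f_n(y)|\to0$. With $u=u(y)=\lfloor(y+t)/p_n\rfloor$,
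\[p_{n+1}C_{n+1}(t)=\sum_{0\le y<p_n}\ \sum_{0\le x<q_n-u}f_n(y+D_n(x))\,f_n(y+t+D_n(x+u)).\]
When $u\ge1$, balance bounds the modulus of the inner sum by $q_n(|\bar f_n(y)|+1/M_n)$. For each fixed $x$, the sum over those $y$ with $u=0$ differs from $p_nC_n(t)$ by at most $2M_n$. Therefore
\[|C_{n+1}(t)|\le|C_n(t)|+\EE_y|\bar f_n(y)|+1/M_n+2M_n/p_n.\]
If $p_n\le t<p_{n+1}$, then $C_n(t)=0$, so $C_{n+2}(t)=o(1)$ uniformly in such $t$. By \eqref{eq:shift}, $C_{n+2}(t)$ is within $5t/p_{n+2}\le5/q_{n+1}$ of $\int f\cdot f\circ T^t\,d\mu$. R\'enyi's criterion now applies.
\end{proof}

\section{Balanced words of low complexity}\label{sec:words}

\subsection{Context and outline of proof}

We want a balanced word which has little entropy along a prescribed sequence of shifts. A discretised linear function has little entropy along any shifts, but it is not balanced. We therefore colour $\ZZ_q$ and use an independent random linear function on each colour. Balance requires many colours, while small entropy requires that few of them be seen on a translate of the sequence. Proposition~\ref{colour} reconciles these demands at one scale, and Proposition~\ref{word} combines the scales.

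A \emph{jump} of a function $\psi$ on $\ZZ_q$ is a point $v$ with $\psi(v+1)\ne\psi(v)$. Let $\|\cdot\|$ be the distance to the nearest integer. If $\psi$ has at most $m$ jumps, where $m\ge1$, and $v$ is uniform, then
\begin{gather}
(\psi(v+s_i))_{i\le N}\text{ takes at most }mN\text{ values},\label{eq:j1}\\
\PP\bigl(\psi(v+s)\ne\psi(v)\bigr)\le m\|s/q\|.\label{eq:j2}
\end{gather}

The colouring by a first random centre used below is the idea behind min-wise hashing \cite{Bro}. Choosing an extremal sumset is a familiar device in additive combinatorics; compare \cite{Pet}.

\subsection{Statements and proofs}

\begin{prop}\label{colour}
Let $L$ be a power of two exceeding an absolute constant, let $q\ge2^L$, and let $s_1,s_2,\ldots\in\ZZ_q$. There is a colouring $\tau$ of $\ZZ_q$ such that:
\begin{enumerate}
\item there are at most $2L^3$ colours, each used at most $2q/L^3$ times;
\item $\tau$ has at most $2^{\sqrt L}$ jumps;
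\item $\EE_v|\{\tau(v+s_i):i\le N\}|\le N^{0.95}$ for every $N\ge L$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $k=L^{1/4}$, $m=2^{\sqrt L/4}$ and $S_N=\{s_1,\dots,s_N\}$. Let $\cN$ be the set of powers of two in $[L,L^4]$. For a vector $\bj=(j_N)_{N\in\cN}$ of non-negative integers with sum $|\bj|$, set
\[F_\bj=\sum_{N\in\cN}j_NS_N,\qquad\rho(\bj)=\prod_{N\in\cN}(k/N)^{j_N},\]
where $jS$ is the $j$-fold sumset and $0S=\{0\}$. The binomial series gives
\[|jS_N|\Bigl(\frac{2k}N\Bigr)^j\le\binom{N+j-1}j\Bigl(\frac{2k}N\Bigr)^j\le\Bigl(1-\frac{2k}N\Bigr)^{-N}\le e^{4k},\]
so that $|F_\bj|\rho(\bj)\le2^{-|\bj|}e^{4k|\cN|}$.

Let $I\subseteq\ZZ_q$ be an arc of $\lfloor q/(L^3m)\rfloor$ points. By the last bound, $|I+F_\bj|\rho(\bj)$ attains a maximum. Fix a maximiser $\bj$ and put $\Omega=I+F_\bj$. Comparison with the zero vector gives $|F_\bj|\rho(\bj)\ge1$. Hence $|\bj|\le6k|\cN|$, and $|F_\bj|\le L^{24k|\cN|}\le m$ for large $L$. Thus $\Omega$ is a union of at most $m$ arcs, and
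\[\frac q{2L^3m}\le|\Omega|\le\frac q{L^3}.\]
Comparison with the vector obtained by increasing $j_N$ by one gives
\begin{equation}\label{eq:growth}
|\Omega+S_N|\le(N/k)|\Omega|\qquad(N\in\cN).
\end{equation}

Choose $Z=\lceil3(q/|\Omega|)\log L\rceil$ independent uniform points $y_1,\dots,y_Z$. A given translate of $\Omega$ misses all of them with probability at most $L^{-3}$. We can therefore fix the points so that $v+\Omega$ misses them for at most $q/L^3$ values of $v$. Let $\tau_0(v)$ be the least $j$ with $y_j\in v+\Omega$, or $0$ if there is none. Each colour is used at most $q/L^3$ times, and there are at most $2mZ\le2^{\sqrt L}$ jumps. If a colour $j\ne0$ appears on $v+S_N$, then $y_j\in v+S_N+\Omega$. Rounding $N\in[L,L^4]$ up to a power of two and using \eqref{eq:growth}, we get
\[\EE_v|\tau_0(v+S_N)|\le1+\frac Zq\cdot\frac{2N}k|\Omega|\le1+8N^{15/16}\log N\le N^{0.95}.\]

Now merge colours greedily, so that all classes have size at most $2q/L^3$ and all but one have size at least $q/L^3$. The resulting colouring satisfies (i), and inherits (ii) and the case $N\le L^4$ of (iii). For $N>L^4$, (iii) follows from (i).
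\end{proof}

\begin{prop}\label{word}
For each $M\ge2$ there is $N_0(M)$ with the following property. For every prime $q\ge N_0(M)$ and all $s_1,s_2,\ldots\in\ZZ_q$, there is a balanced word $D:\ZZ_q\to[0,M)$ such that, for $x$ uniform in $\ZZ_q$,
\[H\bigl(D(x+s_1),\dots,D(x+s_N)\bigr)\le N^{0.99}\qquad\text{for all }N\ge N_0(M).\]
\end{prop}

\begin{proof}
Put $\veps=1/(3M^3)$, and let $L_*$ be a power of two which is large in terms of $M$. Take $q>2^{L_*^2}$, and let $\cL$ consist of the powers of two $L\ge L_*$ with $2^{L^2}<q$. For $L\in\cL$, the pigeonhole principle shows that the Bohr set
\[B_L=\{\beta\in\ZZ_q:\|\beta s_i/q\|\le2^{-L}\text{ for all }i\le L\}\]
has at least $q2^{-L^2}>1$ elements. Pick a non-zero $\theta_L\in B_L$. Let $\tau_L$ be given by Proposition~\ref{colour} for the sequence $\{\theta_Ls_i\}$, and put $\sigma_L(x)=\tau_L(\theta_Lx)$.

For each $L\in\cL$ and each colour $\kappa$ of $\sigma_L$, choose $\gamma_{L,\kappa}$ uniformly in $\ZZ_q$. Choose $\beta_{L,\kappa}$ uniformly in $B_L$ if $L>L_*$, and uniformly in $\ZZ_q$ if $L=L_*$. All choices are independent. With $\psi(v)=\lfloor Mv/q\rfloor$ for $v\in\ZZ_q$, define
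\[D^L(x)=\psi\bigl(\beta_{L,\sigma_L(x)}\,x+\gamma_{L,\sigma_L(x)}\bigr),\qquad D=\sum_{L\in\cL}D^L\bmod M.\]

\emph{The entropy bound holds for every outcome.} Let $N\ge L_*$, and consider first a scale $L\le N$. By \eqref{eq:j1}, the vector $(\sigma_L(x+s_i))_{i\le N}$ takes at most $N2^{\sqrt L}$ values. If this vector is given and contains $j$ distinct colours, then \eqref{eq:j1}, applied to $\psi$ once for each colour, leaves at most $(MN)^j$ possibilities for $(D^L(x+s_i))_{i\le N}$. The latter vector therefore has entropy at most
\[\log\bigl(N2^{\sqrt N}\bigr)+N^{0.95}\log(MN).\]
There are at most $\log_2N$ such scales.

If $L>N$, then $\theta_L$ and all $\beta_{L,\kappa}$ belong to $B_L$. For $i\le N$, \eqref{eq:j2} gives
\[\PP_x\bigl(D^L(x+s_i)\ne D^L(x)\bigr)\le\bigl(2^{\sqrt L}+2L^3M\bigr)2^{-L}\le2^{-L/2}.\]
By Proposition~\ref{fano}, the word $\sum_{L>N}D^L\bmod M$ contributes entropy at most $\log M+N\omega_M(2^{1-N/2})$. The total is at most $N^{0.99}$ once $N$ is large in terms of $M$.

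\emph{Some outcome is balanced.} Let $\beta,\gamma$ be distributed as at scale $L$, and put $\lambda(u)=\EE e^{2\pi i\beta u/q}$. Let $\hat\phi_a(l)$ be the normalised Fourier coefficients of the indicator of $\psi^{-1}(a)$. Then
\[\PP\bigl(\psi(\gamma)=a,\ \psi(\gamma+\beta u)=a'\bigr)=\sum_{l\in\ZZ_q}\overline{\hat\phi_a(l)}\,\hat\phi_{a'}(l)\,\lambda(lu).\]
The term $l=0$ is within $2/q\le\veps$ of $M^{-2}$. Denote the sum of the other terms by $\Delta_{a,a'}(u)$. Since $q$ is prime and $\sum_l|\hat\phi_a(l)\hat\phi_{a'}(l)|\le1$, the triangle inequality and Parseval's identity give
\[\sum_u|\Delta_{a,a'}(u)|^2\le\sum_u|\lambda(u)|^2\le q/|B_L|\le2^{L^2}.\]
Hence the set $E_L$ of $u\ne0$ such that $|\Delta_{a,a'}(u)|>\veps$ for some $a,a'$ satisfies
\[|E_L|\le M^2\veps^{-2}2^{L^2}.\]
Moreover $E_{L_*}=\emptyset$. For $L=2\max\cL$ we set $E_L=\ZZ_q\setminus\{0\}$, which obeys the same bound. Every $u\ne0$ then lies in $E_{2L}\setminus E_L$ for some $L\in\cL$.

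Fix such $u$ and $L$, fix $a,a'$, and condition on the choices at all other scales. For each $x$, the pair $(D^L(x),D^L(x+u))$ takes each value with probability within $2\veps$ of $M^{-2}$. Indeed, this follows from $u\notin E_L$ if $x$ and $x+u$ have the same colour, and from independence if they do not. So the count
\[Y=\#\{0\le x<q-u:D(x)=a,\ D(x+u)=a'\}\]
has conditional mean within $2\veps q$ of $(q-u)/M^2$. Each of the at most $2L^3$ pairs $(\beta_{L,\kappa},\gamma_{L,\kappa})$ can change $Y$ by at most $4q/L^3$. By \eqref{eq:mcd} with $s=\veps q$, the probability that $D$ is not balanced is at most
\[\sum_{L\in\cL}2M^4\veps^{-2}2^{4L^2}\exp(-\veps^2L^3/16).\]
This is less than $1$ when $L_*$ is large in terms of $M$.
\end{proof}

\section{Mixing with zero sequence entropy}\label{sec:zero}

We now stack the words of Proposition~\ref{word}. The heights grow so quickly that only two words matter at any one sampling length.

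\begin{proof}[Proof of Theorem~\ref{thm:zero}]
We may assume that $N_0$ is non-decreasing and $N_0(M)\ge M$. Take $M_n=n+1$, $p_1\ge N_0(3)$, and primes
\[q_n\ge\max\{N_0(n+3),\,t_{p_n}\}.\]
Then $p_n\ge N_0(M_{n+1})$. Let $D_n$ be given by Proposition~\ref{word} for $M_n$, $q_n$ and the shifts $s_{2i-1}=\lfloor t_i/p_n\rfloor$, $s_{2i}=s_{2i-1}+1$. By Proposition~\ref{mixing}, the resulting system is mixing and has rank one.

Write $d_k(v)=D_k(\lfloor v/p_k\rfloor\bmod q_k)$, so that $\pi_k(v)=v+d_k(v)\bmod p_k$. Let $p_n\le N<p_{n+1}$ and $v=z_{n+2}$, and note that $t_N\le q_{n+1}$. Adding a number in $[0,M_{n+1})$ to an integer $w$ does not change $d_n(w)$ unless $w\bmod p_n\ge p_n-M_{n+1}$. Together with \eqref{eq:shift}, this shows that for each $i\le N$,
\[z_n(T^{t_i}z)=v+t_i+d_{n+1}(v+t_i)+d_n(v+t_i)\bmod p_n\]
outside a set of measure at most $\veps_n=2/p_{n+1}+M_{n+1}/p_n$.

For $k\in\{n,n+1\}$ we have
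\[\lfloor(v+t_i)/p_k\rfloor=\lfloor v/p_k\rfloor+\lfloor t_i/p_k\rfloor+e_i,\]
where each carry $e_i\in\{0,1\}$ is a non-decreasing function of $v\bmod p_k$. The vector of carries thus takes at most $N+1$ values. Since $\lfloor v/p_k\rfloor$ is uniform modulo $q_k$, the entropy of $(d_k(v+t_i))_{i\le N}$ is at most $\log(N+1)+(2N)^{0.99}$. The residue $v\bmod p_n$ has entropy at most $\log N$. For fixed $r$ and $n\ge r$, Proposition~\ref{fano} now yields
\[H_N(T,z_r)\le3\log(N+1)+2(2N)^{0.99}+N\omega_{p_r}(\veps_n)=o(N).\]
The partitions $z_r$ increase to the point partition, so $h^A(T)=0$.
\end{proof}

\section{Flexibility of sequence entropy}\label{sec:flex}

Fix $J$ as in Theorem~\ref{thm:flex}. We proceed by approximation by conjugation, in the manner of Anosov and Katok \cite{AK}. Each conjugacy moves most points a bounded distance along their orbits, and creates one peak of prescribed height in the sequence $H_N/N$. Mixing survives because the correlations converge uniformly in time, as in Tikhonov's metric \cite{Tik}.

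\subsection{Slow displacements}

For an integer $L\ge2$, call $R:X\to\{0,\dots,L-1\}$ \emph{$\veps$-slow} for $S$ if $\mu\{R\circ S\ne R\}\le\veps$.

\begin{prop}\label{peak}
Let $S$ be ergodic with $h^A(S)=0$, and let $0<c<\ud(J)\log L$. For all $\veps>0$ and $N_*\in\NN$ there is an $\veps$-slow $R$ such that
\[\max_{N\ge N_*}\frac{H_N(S,R)}N=c.\]
\end{prop}

\begin{proof}
Fix an integer $\ell\ge2/\veps$. Since $A_J$ dilates to infinity, there are $N\ge N_*$ and $n$ with $n\log L>cN$ such that $n$ of the times $t_1,\dots,t_N$ are pairwise at least $\ell$ apart. Take a Rokhlin tower with base $F$ and height $m\ell$, and split $F$ into equal parts indexed by the words $w_0\cdots w_{m-1}$ over $\{0,\dots,L-1\}$. Above the part indexed by $w$, let $R_1=w_j$ on the levels in $[j\ell,(j+1)\ell)$. Off the tower let $R_1=0$.

Conditionally on any level below $m\ell-t_N$, the variables $R_1\circ S^{t_i}$, $i\le N$, include $n$ independent uniform letters. We can choose the tower so that these levels have total measure arbitrarily close to $1$, and then $H_N(S,R_1)>cN$.

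Choose increasing sets $F_\theta\subseteq F$ with $\mu(F_\theta)=\theta\mu(F)$ for $0\le\theta\le1$. Let $R_\theta$ equal $R_1$ on the tower above $F_\theta$, and $0$ elsewhere. It is $\veps$-slow, as $(m+1)\mu(F)\le2/\ell$. By Proposition~\ref{fano}, the function
\[\theta\mapsto\sup_{N\ge N_*}H_N(S,R_\theta)/N\]
has modulus of continuity $\omega_L$. It vanishes at $0$ and exceeds $c$ at $1$, so it equals $c$ somewhere. There the supremum is attained, because $h^A(S,R_\theta)=0$.
\end{proof}

\begin{prop}\label{conj}
If $R$ is $\veps$-slow for $S$, there is an automorphism $g$ such that, with $S'=gSg^{-1}$,
\[\mu\{x:gx\ne S^{R(x)}x\}\le2L\veps,\qquad d(S,S')\le5L\veps.\]
Suppose also that $S$ is mixing and $f=1_E-\mu(E)$. For fixed $S,L,f$, and uniformly in $R$,
\[\sup_{t\ge0}\Bigl|\int f\cdot f\circ(S')^t\,d\mu-\int f\cdot f\circ S^t\,d\mu\Bigr|\to0\qquad(\veps\to0).\]
\end{prop}

\begin{proof}
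The set $G=\{x:R(S^jx)=R(x)\text{ for }|j|<L\}$ has measure at least $1-2L\veps$. If $x,y\in G$ and $S^{R(x)}x=S^{R(y)}y$, then $y=S^jx$ with $|j|<L$, so $R(y)=R(x)$ and $y=x$. Hence $x\mapsto S^{R(x)}x$ is injective and measure-preserving on $G$, and extends to an automorphism $g$. We have $gS=Sg$ outside a set of measure $4L\veps+\veps$, which bounds $d(S,S')$.

Up to an error of $8L\veps$, the correlation of $f$ under $(S')^t$ equals
\[\sum_{0\le a,a'<L}\int_{U_{a,a'}}\Phi_{a,a'}\,d\mu,\]
where $U_{a,a'}=\{R=a,\ R\circ S^t=a'\}$ and $\Phi_{a,a'}=(f\circ S^a)(f\circ S^{t+a'})$. Each of these sets $U$ satisfies $\mu(U\triangle S^{-1}U)\le2\veps$. So for every $m$,
\[\Bigl|\int_U\Phi\,d\mu\Bigr|\le\Bigl\|\frac1m\sum_{0\le i<m}\Phi\circ S^i\Bigr\|_2+2m\veps.\]
The norm does not depend on $R$. By mixing, its square converges as $t\to\infty$ to
\[\frac1{m^2}\sum_{0\le i,j<m}\Bigl(\int f\cdot f\circ S^{i-j}\,d\mu\Bigr)^2,\]
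which tends to $0$ as $m\to\infty$. Choosing first $m$, then $t_*$, and then $\veps$, we make both correlations as small as we wish for all $t\ge t_*$. The finitely many times $t<t_*$ are controlled by $d(S,S')$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
Let $T_1$ be given by Theorem~\ref{thm:zero}. It settles the case $c=0$, so let $c>0$. Choose finite positive numbers $c_k$ with supremum $c$, each value being repeated infinitely often. Let $L_k$ be the least positive integer with $\ud(J)\log L_k>c_k$. Fix partitions $\xi_k$, with $a_k$ atoms, increasing to the point partition, and put $f_i=1_{E_i}-\mu(E_i)$ for a dense sequence of sets $E_i$.

Start with $P_0=\delta_0=1$. Suppose that a conjugate $T_k$ of $T_1$ has been constructed, and put $\eta_k=(\xi_k\circ T_k^j)_{0\le j<L_k}$. As $h^A(T_k)=0$, there is $N_k>P_{k-1}$ with
\begin{equation}\label{eq:background}
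H_N(T_k,\eta_k)\le N/k\qquad(N\ge N_k).
\end{equation}
Choose $0<\delta_k\le\delta_{k-1}/2$ so that:
\begin{enumerate}[label=(\alph*)]
\item $\omega_{a_k}(2\delta_kt_{N_k})\le1/k$;
\item every $T$ with $d(T,T_k)\le2\delta_k$ has a tower that $(1/k)$-approximates $\xi_k$.
\end{enumerate}
To obtain (b), take such a tower for $T_k$, and remove from its base the points whose orbits under $T$ and $T_k$ separate before the top.

By Proposition~\ref{peak}, there is an $\veps_k$-slow $R_k$ for $T_k$, with values in $[0,L_k)$, such that $\max_{N\ge N_k}H_N(T_k,R_k)/N=c_k$. Let $P_k\ge N_k$ attain the maximum. Proposition~\ref{conj} provides $g_k$ and $T_{k+1}=g_kT_kg_k^{-1}$. We take $\veps_k$ so small that:
\begin{enumerate}[label=(\alph*),start=3]
\item $d(T_k,T_{k+1})\le\delta_k$ and $\omega_{a_k}(2L_k\veps_k)\le1/k$;
\item for $i\le k$, the correlations of $f_i$ under $T_k$ and $T_{k+1}$ differ by at most $2^{-k}$ at all times.
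\end{enumerate}

The limit $T=\lim T_k$ exists and satisfies $d(T,T_k)\le2\delta_k$. It has rank one by (b). By (d), the correlation sequence of each $f_i$ under $T$ is a uniform limit of sequences tending to zero, so $T$ is mixing. For $r\le k$ and $N_k\le N<N_{k+1}$, condition (a) at stage $k+1$ and \eqref{eq:cont} give
\begin{equation}\label{eq:window}
|H_N(T,\xi_r)-H_N(T_k,\xi_r\circ g_k)|\le N/k,
\end{equation}
since $H_N(T_{k+1},\xi_r)=H_N(T_k,\xi_r\circ g_k)$.

Outside a set of measure $2L_k\veps_k$, the partition $\xi_r\circ g_k$ is a function of $(R_k,\eta_k)$. For $N$ in the same range, Proposition~\ref{fano}, (c), \eqref{eq:background} and \eqref{eq:window} give
\[H_N(T,\xi_r)/N\le c_k+3/k.\]
Hence $h^A(T)\le c$.

For the reverse inequality, fix a value $c'$ of the sequence $\{c_k\}$, and let $k\to\infty$ through the indices with $c_k=c'$. Then $L_k=L$ is constant. Let $\zeta_r(S)$ be the measure of the set on which the symbols $\xi_r(S^jx)$, $0\le j<L$, are not all distinct. We can read off $R_k$ from $(\xi_r\circ g_k,\eta_k)$ outside a set of measure at most $\zeta_r(T_k)+2L\veps_k$, and this number tends to $\zeta_r(T)$. At $N=P_k$ we therefore have
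\[c'\le H_N(T,\xi_r)/N+2/k+\omega_L\bigl(\zeta_r(T)+o(1)\bigr).\]
Thus $h^A(T,\xi_r)\ge c'-\omega_L(\zeta_r(T))$. Since $T$ is aperiodic, $\zeta_r(T)\to0$ as $r\to\infty$. So $h^A(T)\ge c'$ for every such $c'$, and $h^A(T)=c$.
\end{proof}

\section{Criteria for the blow-up of sequence entropy}\label{sec:blow}

\subsection{Upper bounds}

Both necessary conditions come from keeping only the times that carry new information; compare the entropy generating sequences of \cite{DHP}. Suppose that $h^A(T,\xi)>\veps>0$, and put
\[w_i=H\bigl(\xi\circ T^{t_i}\mid\xi^{\{t_1,\dots,t_{i-1}\}}\bigr),\qquad I=\{i:w_i\ge\veps\},\qquad V_N=\sum_{i\in I,\,i\le N}w_i.\]
Then $w_i\le H(\xi)$. The chain rule gives, for every finite $Q\subseteq I$,
\begin{equation}\label{eq:weights}
\varlimsup_{N\to\infty}\frac{V_N}N\ge h^A(T,\xi)-\veps,\qquad\veps|Q|\le\sum_{i\in Q}w_i\le H\bigl(\xi^{A_Q}\bigr).
\end{equation}

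\begin{proof}[Proof of Theorem~\ref{thm:rank} (i)]
Take towers of heights $h_n\to\infty$ which approximate every finite partition with error tending to zero, and put $r_n=\lfloor h_n/\log h_n\rfloor$. Let $\xi$ and $\veps$ be as above. Uniformly in $0\le t<r_n$, the variable $\xi\circ T^t$ agrees with a function of the $n$-th tower partition outside a set of measure $o(1)$. If $Q\subseteq I$ and $A_Q$ lies in an interval of length $r_n$, then stationarity and Proposition~\ref{fano} give
\[H(\xi^{A_Q})\le\log(h_n+1)+o(1)|Q|.\]
By \eqref{eq:weights}, $\sum_{i\in Q}w_i\le(1+o(1))\log r_n$, uniformly in such $Q$.

Let $J$ be the set of $N$ at which $\lfloor V_N/H(\xi)\rfloor$ increases, necessarily by one. Then
\[\ud(J)\ge\frac{h^A(T,\xi)-\veps}{H(\xi)},\qquad b_J(r_n)\le1+(1+o(1))\frac{\log r_n}{H(\xi)}.\]
Hence $\Lambda(A,\br)\ge h^A(T,\xi)-\veps$. This suffices, as $\br$ does not depend on $\xi$ or $\veps$.
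\end{proof}

\subsection{Lower bounds for rank one systems}

As in \cite{Tak}, we choose the spacers at random and bound the frequency of every name. We use a multiplicative deviation bound in order to get the sharp constant. Dependence is handled by splitting into independent classes, as in \cite{Jan}.

\begin{proof}[Proof of Theorem~\ref{thm:rank} (ii)]
By Theorem~\ref{thm:zero} we may assume $\Lambda(A,\br)>0$. Choose sets $J_l$ and real numbers $\lambda_l$ with
\[0<\lambda_l<\varliminf_{n\to\infty}\frac{\log r_n}{b_{J_l}(r_n)},\qquad\ud(J_l)\lambda_l\to\Lambda(A,\br).\]
Call a non-empty finite set \emph{$l$-admissible} if it lies in a translate of $A_{J_l}$.

We construct stacking data with $M_n=\lfloor2^{-n}p_n\rfloor$. For $l\le n$, define $W_{l,n}:\ZZ\to[0,p_l)\cup\{*\}$ to be $*$ outside $[0,p_n)$, and otherwise by
\[W_{l,l}(v)=v,\qquad W_{l,n+1}(y+p_nx)=W_{l,n}(y+D_n(x)),\]
where $0\le y<p_n$, $0\le x<q_n$, and the addition is in $\ZZ$. Put $\rho_{l,n}=e^{-\lambda_l}\prod_{k=l}^{n-1}(1+2^{1-k})$. We shall ensure that for $l\le n$, all $l$-admissible $P$ and all $w\in[0,p_l)^P$,
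\begin{equation}\label{eq:names}
\#\{0\le a<M_n:W_{l,n}(t+a)=w_t\text{ for all }t\in P\}\le M_n\rho_{l,n}^{|P|}.
\end{equation}

Suppose that this holds at stage $n\ge0$, where stage $0$ is vacuous and $p_0=1$. Let $r$ be a large term of $\br$, and let $p_{n+1}$ be the largest multiple of $p_n$ not exceeding $r$. All asymptotics below are as $r\to\infty$ with the earlier data fixed. There is $\gamma>0$, independent of $r$, such that
\[\exp(\lambda_lb_{J_l}(r))\le r^{1-\gamma}\qquad(l\le n+1).\]
The count in \eqref{eq:names} at stage $n+1$ vanishes unless $P\subseteq(-r,r)$ and $|P|\le b:=b_{J_l}(r)=O(\log r)$. For $l=n+1$ the count is at most $1\le M_{n+1}r^{\gamma-1}$, as required.

If $n\ge1$, choose the letters of $D_n$ independently and uniformly. By \eqref{eq:mcd}, this word fails to be balanced with probability at most $2q_nM_n^2\exp(-q_n/(2M_n^6))=o(1)$. There are $\exp(O(\log^2r))$ triples $(l,P,w)$ with $l\le n$ left to consider. Fix one, put $\rho=\rho_{l,n}^{|P|}\ge r^{\gamma-1}$, and let $Y_a$ indicate that $a$ is counted at stage $n+1$. Splitting $P+a$ among the blocks of length $p_n$ and applying \eqref{eq:names} in each block gives $\EE Y_a\le\rho$.

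Each $Y_a$ shares a letter of $D_n$ with fewer than $\chi=2b^2p_n$ others. We can thus divide $[0,M_{n+1})$ greedily into $\chi$ classes, within each of which the $Y_a$ are independent. Let $\veps=2^{-n}$ and $s=\veps\rho M_{n+1}/\chi$, so that $s\ge r^{\gamma/2}$ for large $r$. For a class $C$, Markov's inequality applied to $(1+\veps)^{\sum_CY_a}$ gives
\[\PP\Bigl(\sum_{a\in C}Y_a\ge(1+\veps)\rho|C|+s\Bigr)\le\frac{e^{\veps\rho|C|}}{(1+\veps)^{(1+\veps)\rho|C|+s}}\le(1+\veps)^{-s}.\]
With probability $1-o(1)$ none of these events occurs for any triple. Then $\sum_aY_a\le(1+2\veps)\rho M_{n+1}$, which implies \eqref{eq:names} at stage $n+1$. Taking $r$ large at each stage, we obtain a mixing rank one system by Proposition~\ref{mixing}.

The symbol $W_{l,n+1}(z_{n+1})$ equals $W_{l,n}(z_n)$, except on a set of measure at most $2^{-n}$ where it is $*$. So $\eta_l=\lim_nW_{l,n}(z_n)$ exists and $\mu\{\eta_l=*\}\le2^{1-l}$. Cover $[0,p_n)$ by $\lceil p_n/M_n\rceil$ intervals of length $M_n$, apply \eqref{eq:names} to translates of $P$, and let $n\to\infty$ using \eqref{eq:shift}. For finite $P\subseteq A_{J_l}$ and $w\in[0,p_l)^P$, this gives
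\[\mu\{\eta_l^P=w\}\le\exp\bigl(-(\lambda_l-2^{2-l})|P|\bigr).\]
Hence any name along a finite subset of $A_{J_l}$ which has $j$ symbols other than $*$ has information at least $(\lambda_l-2^{2-l})j$. Taking expectations, we obtain for large $l$
\[h^A(T,\eta_l)\ge\ud(J_l)(\lambda_l-2^{2-l})(1-2^{1-l}).\]
The right-hand side tends to $\Lambda(A,\br)$.
\end{proof}

\subsection{General zero entropy systems}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Clearly (ii) implies (i). If (i) holds, then \eqref{eq:weights} gives $\ud(I)>0$ and $\veps b_I(r)\le H(\xi^{[0,r)})=o(r)$, which is (iii).

Assume (iii). We build finite lists $\cW_n$, with repetitions allowed, of binary arrays with $n$ rows and $p_n$ columns. Put $\rho_n=2-1/n$. We require the following property.
\begin{itemize}
\item[$(*)$] If $l\le n$ and $P\subseteq[0,p_n)$ lies in a translate of $A_J$, then any given pattern in the first $l$ rows and the columns $P$ occurs in a proportion at most $(\rho_n2^{-l})^{|P|}$ of the list.
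\end{itemize}
Start with $p_1=1$ and $\cW_1=(0,1)$. Given $\cW_n$, let $p$ be a large multiple of $p_n$. Form a random array by concatenating $p/p_n$ independent uniform entries of $\cW_n$ and adding a row of independent fair bits. Its pattern probabilities are at most $(\rho_n2^{-l})^{|P|}$ for all $l\le n+1$. Let $\cW_{n+1}$ consist of
\[Q=p^24^{(n+1)b_J(p)}=e^{o(p)}\]
independent samples.

A violation of $(*)$ requires a proportion to exceed its mean by at least $(\rho_{n+1}-\rho_n)2^{-(n+1)b_J(p)}$. By \eqref{eq:mcd}, each of the $e^{O(p)}$ constraints thus fails with probability at most $2e^{-\gamma p^2}$, for some $\gamma>0$ independent of $p$. Also by \eqref{eq:mcd}, outside an event of probability $O(Qe^{-\gamma'p})=o(1)$ with $\gamma'>0$, every sample uses every entry of $\cW_n$ with a frequency between $(1-1/n)/|\cW_n|$ and $(1+1/n)/|\cW_n|$. Fix $p_{n+1}=p$ with $\log Q\le p/n$, and an outcome with both properties.

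Let $\nu_n$ be the shift-invariant measure on $(\{0,1\}^\NN)^\ZZ$ obtained by concatenating independent uniform entries of $\cW_n$ with a uniform offset, the remaining rows being zero. Let $\nu$ be a weak limit point and $T$ the shift. By $(*)$, a pattern in the first $l$ rows over a finite $P\subseteq A_J$ has $\nu$-measure at most $2^{(1-l)|P|}$. Thus $h^A(T)\ge\ud(J)(l-1)\log2$ for every $l$, and $h^A(T)=+\infty$.

For each $n$, the first $n$ rows of $\nu$-almost every point form a concatenation of entries of $\cW_n$, since this is a closed condition. As $\log|\cW_n|/p_n\to0$, we get $h(T)=0$. Finally, consider a cylinder of width $s$. For large $n$, the frequency condition on $\cW_{n+1}$ places its limiting ergodic averages within $1/n+s/p_n$ of a constant. They are therefore almost surely constant, and $\nu$ is ergodic.
\end{proof}

\section{Obstructions to flexibility}\label{sec:ex}

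\begin{proof}[Proof of Theorem~\ref{thm:ex}]
(i) We list the gaps of $A$ in segments $k=1,2,\dots$. Segment $k$ consists, for $j=1,\dots,k$ in turn, of $4^k2^{-j}$ gaps equal to $4^j$. Counting up to the ends of segments gives $K(A)\ge\frac34\cdot2^j$ for every $j$, so $K(A)=+\infty$.

Suppose that $b_J(r)=o(r)$, and fix $j$. Gaps larger than $4^j$ make up a proportion at most $2^{1-j}$ of any initial part of a segment. The other gaps form one run in each segment, and the first $s$ terms of such a run include at most $b_J(4^js)=o(s)$ points of $A_J$. The first $N$ terms meet $O(\log N)$ segments, so $\ud(J)\le2^{1-j}$. Hence $\ud(J)=0$, and Theorem~\ref{thm:det} applies.

\medskip

(ii) For $j\ge0$, let $G_j=3^j\lceil e^{\lambda2^j}\rceil$ if $\lambda$ is finite, and $G_j=3^{3^j}$ otherwise. Then $G_{j+1}\ge3G_j$ and $2^{-j}\log G_j\to\lambda$. Let $A$ enumerate the finite sums of distinct $G_j$, including the empty sum. For each $j\ge1$, it splits into consecutive clusters of $2^j$ terms, of diameter less than $2G_{j-1}$ and at least $G_j/2$ apart. Since $G_j/2^j\to\infty$, the set $A$ has zero Banach density and $K(A)=+\infty$. A dilating subsequence eventually meets each cluster at most once, so its index set has upper density at most $2^{-j}$ for every $j$.

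If $2G_{j-1}\le r<2G_j$, then $b_J(r)\ge\ud(J)2^j$, and so
\[\ud(J)\frac{\log r}{b_J(r)}\le2^{-j}\log(2G_j).\]
Thus $\Lambda(A,\br)\le\lambda$ for every $\br$. Equality holds for $r_j=\lfloor G_j/2\rfloor$, because $b_\NN(r_j)\le2^j$. Now apply Theorem~\ref{thm:rank}.

\medskip

(iii) Take $G_j=3^{3^j}$. Let $C_l$ be the set of finite sums of distinct $G_j$ with $j\ge l$, and let $C_l(s)$ consist of its first $s$ elements. Then
\begin{equation}\label{eq:cantor}
C_0(2^{l+k})=C_0(2^l)+C_l(2^k).
\end{equation}
We build $A$ from successive finite segments. Each has a type $l\ge1$, and every type occurs infinitely often. A segment of type $l$ consists of $l2^k$ consecutive integers followed by a translate of $C_l(2^k)$, where $k$ is chosen so that $2^k$ exceeds the number of terms in all earlier segments.

Let $T$ be any system. As $C_0(2^{k+1})$ is a union of two translates of $C_0(2^k)$, the numbers $2^{-k}H(\xi^{C_0(2^k)})$ decrease to a limit $\alpha(\xi)$. Suppose first that $\alpha(\xi)>0$ for some $\xi$. Using \eqref{eq:cantor} at the ends of the segments of type $l$, we find
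\[h^A\bigl(T,\xi^{C_0(2^l)}\bigr)\ge\frac{2^l\alpha(\xi)}{l+2}\qquad\text{for every }l,\]
and so $h^A(T)=+\infty$.

Suppose instead that $\alpha(\xi)=0$ for all $\xi$. By \eqref{eq:cantor}, $H(\xi^{C_l(s)})=o(s)$ for each fixed $l\ge0$. Also $h(T,\xi)=0$, since $H(\xi^P)\ge|P|h(T,\xi)$ for all finite $P$. Fix $\veps>0$. Among the first $s$ terms of a segment of type $l$, at most $s/l$ come from $C_l$, and their entropy is at most $\veps s$ if $l\ge H(\xi)/\veps$. Only finitely many types remain. Hence the first $s$ terms of any segment have entropy at most $2\veps s+O(1)$, with a constant independent of the segment. The first $N$ terms of $A$ meet $O(\log N)$ segments, so $h^A(T,\xi)\le2\veps$. Thus $h^A(T)=0$.

The value $0$ is attained by Theorem~\ref{thm:zero}. The proof of (ii) and Theorem~\ref{thm:rank} give a mixing rank one system with infinite sequence entropy along $C_0$. It cannot fall under the second case, so it has $h^A(T)=+\infty$.
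\end{proof}

\begin{rem}
Taking a $k$-th Cartesian power multiplies $h^A$ by $k$. Adjoining a set of fixed points of measure $1-\theta$ multiplies it by $\theta$. So, if ergodicity is not required, the set of values of $h^A$ on zero entropy systems is always $\{0\}$, $\{0,+\infty\}$ or $[0,+\infty]$, and all three cases occur. Theorem~\ref{thm:det} characterises the first case, and Theorem~\ref{thm:flex} gives a sufficient condition for the third. We do not have a criterion separating the last two cases for sequences that dilate on no set of positive upper density. This part of Question~\ref{qn:flex} remains open.
\end{rem}

\end{document}
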